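\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proo}[1][Proof]{\par\medskip\noindent{\bf #1 :} }
  {\hfill$\square$\par\medskip}

\begin{document}

\title{A uniform presentation of the quantum cohomology\\
of minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chaput, Manivel and Perrin which
presents the quantum cohomology of a minuscule variety over the integers.
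The argument is the same in all types, and assumes no presentation of the
classical cohomology ring. It rests on the fact that the Schubert classes
are the coordinates of an eigenvector in a minuscule representation. It
also provides the relations in closed form.
\end{abstract}

\section{Introduction}

The small quantum cohomology ring of a Grassmannian is obtained from the
classical one by adding $q$ to a single relation \cite{ST}. The same holds
for spinor varieties \cite{KT} and for even dimensional quadrics. Chaput,
Manivel and Perrin settled the two remaining minuscule varieties, the
Cayley plane and the Freudenthal variety, and so arrived at the following
statement \cite[Theorem 1.1]{CMP}.

\begin{theo}\label{main}
The integral cohomology ring of a minuscule variety $X=G/P$ has a minimal
homogeneous presentation
$$H^*(X)=\ZZ[H,I_{p_1+1},\ldots,I_{p_n+1}]/(R_{q_1+1},\ldots,R_{q_r+1})$$
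such that, $R_{q_r+1}$ being the relation of highest degree,
$$QH^*(X)=\ZZ[q,H,I_{p_1+1},\ldots,I_{p_n+1}]/
(R_{q_1+1},\ldots,R_{q_{r-1}+1},R_{q_r+1}+q).$$
\end{theo}

Here $H$ is the hyperplane class and subscripts are degrees. If $E(G)$ and
$E(S)$ are the multisets of exponents of $G$ and of the semisimple part $S$
of $P$, then $\{p_i\}=E(S)-E(G)$ and $\{q_j\}=E(G)-E(S)$. In particular
$q_r+1$ is the Coxeter number $h$.

The proof in \cite{CMP} goes case by case. The three classical series are
quoted from the literature. For the two exceptional varieties, it starts
from the multiplication tables of \cite{IM} and \cite{NS}, the latter found
by computer. It checks degree by degree that the proposed rings are free
over $\ZZ$, and then computes a number of Gromov-Witten invariants. The two
classical presentations were also obtained by Duan and Zhao \cite{DZ},
again by computer.

In this paper we treat all cases at once, by allowing more generators at
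first. Let $\Phi_X$ be the set of roots of the unipotent radical of $P$.
The open cell of $X$ has coordinates $x_\alpha$, $\alpha\in\Phi_X$. The sum
$e$ of the simple root vectors defines a vector field on this cell, whose
components are integer polynomials $F_\alpha$, see (\ref{defF}). Let
$\theta$ be the highest root.

\begin{theo}\label{field}
There is an isomorphism of graded $\ZZ[q]$-algebras, sending each
$x_\alpha$ to a Schubert class,
$$\ZZ[q,\,x_\alpha:\alpha\in\Phi_X]\big/
(F_\alpha+\delta_{\alpha,\theta}\,q:\alpha\in\Phi_X)\;\simeq\;QH^*(X).$$
\end{theo}

The reason is the following. Let $X\subset\PP V$ be the minimal embedding.
The equivariant Chevalley formula (Proposition \ref{chevalley}) says that
the Schubert classes are the coordinates of an eigenvector, in $V$, of an
element of the Lie algebra of $G$ which in general has simple spectrum. As
$V$ is minuscule, such an eigenvector defines a point of $X$. This gives
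both the generators (Proposition \ref{giambelli}) and the relations, and a
dimension count shows that no relation is missing. Theorem \ref{main}
follows by eliminating the superfluous variables. This can be done over
$\ZZ$ because a certain graph of roots has no cycle (Lemma \ref{forest}).
The proof is complete at the end of section \ref{section_presentation}. In
section \ref{section_exceptional} we recover by hand, as an illustration,
the explicit relations of \cite{CMP} in types $E_6$ and $E_7$.

Several of these ideas are known. Over $\CC$, the description of $H^*(X)$
by the zero scheme of $e$ is due to Akyildiz, Carrell and Lieberman
\cite{CL,AC}; its link with Pl\"ucker coordinates, for Grassmannians, is in
\cite{AA}. Theorem \ref{field} is a presentation of the kind discovered by
Peterson. Such presentations were established in \cite{Ri,Che} for
Grassmannians of classical types, in \cite{LT} as a part of mirror symmetry
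for minuscule varieties, and in \cite{Cho} for all $G/P$ by means of the
affine Grassmannian. Golyshev and Manivel \cite{GM} read the quantum
Chevalley formula as the action of a Lie algebra element, and compared
Schubert classes with its eigenvectors. Anderson and Nigro \cite{AN} used
such a comparison to prove equivariant Giambelli formulas in types $A$ and
$D$. Our contribution is a direct and uniform route, over the integers,
from the Chevalley formula to the minimal presentation. No result of
\cite{CMP}, or of the papers cited in this paragraph, is used.

\tableofcontents

\section{Minuscule varieties}\label{section_minuscule}

We fix an integral basis of the minuscule representation, and use it to
write the vector field $e$ on the open cell.

\subsection{Notations and first properties}

Let $G$ be a simple, simply connected complex group, $T\subset B$ a maximal
torus and a Borel subgroup, and $\ft\subset\fg$ the Lie algebras of $T$ and
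$G$. The simple roots are denoted $\alpha_i$, and the height $\hgt$. Thus
$\hgt\theta=h-1$. Let $\omega$ be a minuscule fundamental weight and
$\beta$ the corresponding simple root. Let $V$ be the irreducible module
of highest weight $\omega$, and $X=G/P\subset\PP V$ the closed orbit.
Cohomology is graded by complex codimension. The product formulas for the
Poincar\'e polynomial of a Weyl group \cite{Ma}, applied to $G$ and $S$,
give the Poincar\'e polynomial of $X$:
\begin{equation}\label{poincare}
P_X(z)=\prod_{\alpha\in\Phi_X}\frac{1-z^{\hgt\alpha+1}}{1-z^{\hgt\alpha}}
=\frac{\prod_{m\in E(G)}(1-z^{m+1})}{(1-z)\prod_{m\in E(S)}(1-z^{m+1})}.
\end{equation}
A rational function has at most one expression
$\prod_d(1-z^d)^{n_d}$ with $n_d\in\ZZ$. So the integers $p_i$ and $q_j$
only depend on the variety $X$. The minuscule varieties of types $B_n$ and
$C_n$ are also minuscule of types $D_{n+1}$ and $A_{2n-1}$. We may therefore
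suppose that {\it $G$ is simply laced}, and that $(\alpha,\alpha)=2$ for
every root.

The weights of $V$ form one orbit of the Weyl group and have multiplicity
one. For a weight $\mu$ and a root $\alpha$ we have
$(\mu,\alpha)\in\{0,\pm1\}$, and $\mu-\alpha$ is a weight exactly when
$(\mu,\alpha)=1$. The set $\Phi_X$ consists of the roots with
$(\omega,\alpha)=1$, so the sum of two of its elements is never a root. Its
lowest element $\beta$ and its highest element $\theta$ are exchanged by
the longest element $w_S$ of the Weyl group of $S$. If $\rho$ is the half
sum of the positive roots, the sum of the elements of $\Phi_X$ is
$\rho+w_S\rho$. So the index of $X$, which is the degree of $q$, equals
$(\rho+w_S\rho,\beta)=\hgt\beta+\hgt\theta=h$.

We use the standard model of $V$ (see for example \cite{Ge}). It has a
basis of weight vectors $v_\mu$ on which the Chevalley generators of $\fg$
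act by
$$e_iv_\mu=v_{\mu+\alpha_i},\qquad f_iv_\mu=v_{\mu-\alpha_i}.$$
Here and below, a symbol whose index is out of range stands for zero. The
lifts $\exp(e_i)\exp(-f_i)\exp(e_i)$ of the simple reflections permute the
$v_\mu$ up to sign. Every root $\alpha$ being conjugate to a simple one,
$\fg_{-\alpha}$ is spanned by an element $f_\alpha$ such that
$f_\alpha v_\mu=\pm v_{\mu-\alpha}$ for all weights $\mu$. For
$\alpha\in\Phi_X$ we fix its sign by $f_\alpha v_\omega=v_{\omega-\alpha}$.

\begin{lemm}\label{sign}
For every weight $\mu$ we have $f_\theta v_\mu=v_{\mu-\theta}$.
\end{lemm}

\begin{proo}
Write $v_\mu=f_{i_1}\cdots f_{i_k}v_\omega$. Since $f_\theta$ commutes with
the $f_i$, we get $f_\theta v_\mu=f_{i_1}\cdots f_{i_k}v_{\omega-\theta}$,
and this vector has non negative coordinates.
\end{proo}

\subsection{A vector field on the open cell}

Let $x=(x_\alpha)_{\alpha\in\Phi_X}$ be variables, with
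$\deg x_\alpha=\hgt\alpha$. The $f_\alpha$, $\alpha\in\Phi_X$, commute and
have square zero on $V$. Hence the matrix
$$u(x)=\exp\Big(\sum_{\alpha\in\Phi_X}x_\alpha f_\alpha\Big)
=\prod_{\alpha\in\Phi_X}(1+x_\alpha f_\alpha)$$
and its inverse $u(-x)$ have their entries in $\ZZ[x]$. We write
$$u(x)v_\omega=\sum_\mu\Delta_\mu(x)v_\mu,\qquad\mbox{so that}\quad
\Delta_\omega=1,\quad\Delta_{\omega-\alpha}=x_\alpha.$$
For complex values of $x$ this parametrizes the open cell. In other words,
the $u(x)v_\omega$ are exactly the vectors of the cone over $X$ whose
coordinate on $v_\omega$ is $1$.

Let $e=\sum_ie_i$. The conjugate $u(-x)\,e\,u(x)$ lies in $\fg$, and
$\fg v_\omega$ is spanned by $v_\omega$ and the $v_{\omega-\alpha}$. We can
thus define polynomials $F_\alpha\in\ZZ[x]$ by
\begin{equation}\label{defF}
u(-x)\,e\,u(x)\,v_\omega
=x_\beta v_\omega+\sum_{\alpha\in\Phi_X}F_\alpha(x)\,v_{\omega-\alpha}.
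\end{equation}
Indeed, the coefficient of $v_\mu$ on the left is homogeneous of degree
$\hgt(\omega-\mu)+1$, and the part which is linear in $x$ is
$\sum_\gamma x_\gamma\,ev_{\omega-\gamma}$. This shows that the coefficient
of $v_\omega$ is $x_\beta$, and also that
\begin{equation}\label{linear}
\deg F_\alpha=\hgt\alpha+1,\qquad
F_\alpha=\sum_ix_{\alpha+\alpha_i}+\mbox{non linear terms}.
\end{equation}
Since $f_\theta$ commutes with $u(x)$, we deduce from (\ref{defF}) the
identity
\begin{equation}\label{key}
(e+qf_\theta-x_\beta)\,u(x)v_\omega
=u(x)\sum_{\alpha\in\Phi_X}(F_\alpha+\delta_{\alpha,\theta}\,q)\,
v_{\omega-\alpha}.
\end{equation}
It has integer coefficients, so it holds over any commutative ring.

\begin{lemm}\label{zero}
Over any field $k$, the only common zero of the $F_\alpha$ is $x=0$.
\end{lemm}

\begin{proo}
Let $x$ be a common zero and $v=u(x)v_\omega$. By (\ref{key}) with $q=0$,
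$v$ is an eigenvector of the nilpotent matrix $e$, so $ev=0$. The matrix
$u(x)$ belongs to the Chevalley group over $k$, generated by the
$1+cf_\alpha$ for all roots $\alpha$ and all $c\in k$. The Bruhat
decomposition of this group \cite[\S3]{St} shows that, for some weight
$\mu$ and some $c\neq0$,
$$v=cv_\mu+\mbox{terms of weights greater than }\mu.$$
The part of $ev$ of height $\hgt\mu+1$ is then $c\sum_iv_{\mu+\alpha_i}$.
As it vanishes, no $\mu+\alpha_i$ is a weight, that is, $\mu=\omega$. Hence
$v=v_\omega$ and $x=0$.
\end{proo}

\section{From the Chevalley formula to a Giambelli formula}

In this section we express every Schubert class as an integer polynomial in
the classes attached to the roots of $\Phi_X$.

\subsection{The equivariant quantum Chevalley formula}

Let $X^\mu$ and $X_\mu$ be the closures of the orbits of $[v_\mu]$ under
the opposite Borel subgroup and under $B$. The Schubert class
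$\sigma_\mu=[X^\mu]$ has degree $\hgt(\omega-\mu)$. In particular
$\sigma_\omega=1$ and $\sigma_{\omega-\beta}=H$. The $[X_\mu]$ form the
dual basis, in ordinary and in $T$-equivariant cohomology.

We refer to \cite{FP} for Gromov-Witten invariants, and to \cite{Ki,Mi} for
their equivariant version. The equivariant quantum cohomology $QH_T^*(X)$,
with complex coefficients, is a commutative and associative graded algebra.
It is free over $\CC[\ft][q]$ with basis $(\sigma_\mu)$, its structure
constants are the equivariant three point invariants, and its
specialization at $0\in\ft$ is $QH^*(X)\otimes\CC$.

The next formula is a special case of those of Fulton-Woodward \cite{FW}
and Mihalcea \cite{Mi}. For minuscule varieties the method of $T$-stable
curves \cite{FW,BM} proves it in a few lines, which we include.

\begin{prop}\label{chevalley}
In $QH_T^*(X)$ we have
$$H*\sigma_\mu=(\omega-\mu)\,\sigma_\mu+\sum_i\sigma_{\mu-\alpha_i}
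+q\,\sigma_{\mu+\theta}.$$
\end{prop}

\begin{proo}
For $q=0$ this is the classical equivariant Chevalley formula \cite{AF}:
the coordinate on $v_\mu$ cuts out on $X^\mu$ the divisor
$\sum_iX^{\mu-\alpha_i}$. For $d\geq1$, the divisor axiom shows that the
coefficient of $q^d\sigma_\nu$ is
$$d\int_{\overline M_{0,2}(X,d)}ev_1^*[X^\mu]\;ev_2^*[X_\nu],$$
a homogeneous polynomial on $\ft$ of degree $\hgt(\nu-\mu)+1-dh$.

Suppose that it is not zero. Then this degree is non negative, and
$ev_1^{-1}(X^\mu)\cap ev_2^{-1}(X_\nu)$ is not empty, so it contains a
$T$-fixed stable map. The marked points go to $[v_{\mu'}]$ and $[v_{\nu'}]$
for some $\mu'\leq\mu$ and $\nu'\geq\nu$. The image is a connected union of
at most $d$ irreducible $T$-stable curves. Each of them joins two fixed
points whose weights are exchanged by a reflection, hence differ by a root.
Therefore
$$dh-1\leq\hgt(\nu-\mu)\leq\hgt(\nu'-\mu')\leq d(h-1).$$
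This forces $d=1$, $\mu'=\mu$ and $\nu'=\nu=\mu+\theta$.

When $d=1$ and $\nu=\mu+\theta$, the integral is an ordinary Gromov-Witten
invariant. Opposite Schubert varieties being in general position, it counts
the pointed lines from $X^\mu$ to $X_\nu$ \cite[\S7]{FP}. These are finite
in number, hence $T$-fixed. By the above there is exactly one of them, the
line through $[v_\mu]$ and $[v_{\mu+\theta}]$.
\end{proo}

Consider the vector $\Sigma=\sum_\mu\sigma_\mu v_\mu$, whose coordinates
are the Schubert classes. Let $\tau$ denote the variable in $\ft$. In view
of Lemma \ref{sign}, the proposition reads
\begin{equation}\label{eigen}
(e+qf_\theta-\tau)\,\Sigma=(H-\omega(\tau))*\Sigma.
\end{equation}

\subsection{Schubert classes as Pl\"ucker coordinates}

\begin{prop}\label{giambelli}
Give $x_\alpha$ the value $\sigma_{\omega-\alpha}\in QH^*(X)$. Then
$\Sigma=u(x)v_\omega$. That is, $\sigma_\mu=\Delta_\mu(x)$ in $QH^*(X)$ for
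every weight $\mu$.
\end{prop}

\begin{proo}
It is enough to prove this in $QH_T^*(X)$. Since this algebra is free over
$\CC[\ft][q]$, it is even enough to prove it in its specialization $A$ at a
general point $(\tau,q)\in\ft\times\CC$.

At such a point, $y=e+qf_\theta-\tau\in\fg$ has distinct eigenvalues on
$V$. Indeed this is an open condition, and for $q=0$ the matrix of $y$ is
triangular with diagonal entries $-\mu(\tau)$. We draw two consequences.
First, $y$ is semisimple, so it is the conjugate of an element of $\ft$ by
some $g\in G$. Its eigenlines are then the $g[v_\mu]$, and {\it they all
belong to $X$}. Second, the matrix of the product by $H$ in $A$ is the
transpose of that of $y+\omega(\tau)$. So it has distinct eigenvalues too,
and $A$ is a product of copies of $\CC$.

Let $\chi:A\to\CC$ be one of the projections. By (\ref{eigen}),
$\chi(\Sigma)$ is an eigenvector of $y$, and its coordinate on $v_\omega$ is
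$1$. It is therefore equal to $u(x')v_\omega$ for some complex numbers
$x'_\alpha$. The coordinate on $v_{\omega-\alpha}$ gives
$x'_\alpha=\chi(\sigma_{\omega-\alpha})$. So the required identity holds in
each factor of $A$.
\end{proo}

\begin{rema}
For a Grassmannian, the $\sigma_{\omega-\alpha}$ are the classes of the hook
partitions and the $\Delta_\mu$ are minors. One recovers Giambelli's hook
formula, with no quantum correction.
\end{rema}

\section{Generators and relations}\label{section_presentation}

We now prove the two theorems of the introduction.

\subsection{The presentation by the vector field}

\begin{proo}[Proof of Theorem \ref{field}]
Let $\mathcal H=\ZZ[q,x]/(F_\alpha+\delta_{\alpha,\theta}\,q)$. Send
$x_\alpha$ to $\sigma_{\omega-\alpha}\in QH^*(X)$, so that $x_\beta$ goes
to $H$. By Proposition \ref{giambelli}, the left hand side of (\ref{key})
becomes $(e+qf_\theta-H)\Sigma$, which is zero by (\ref{eigen}) at
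$\tau=0$. As $u(x)$ is invertible, all the
$F_\alpha+\delta_{\alpha,\theta}\,q$ go to zero. We get a morphism
$\varphi:\mathcal H\to QH^*(X)$, which is onto by Proposition
\ref{giambelli} again.

Let $k$ be any algebraically closed field. By Lemma \ref{zero}, the
$F_\alpha+\delta_{\alpha,\theta}\,q$ form with $q$ a homogeneous system of
parameters of $k[q,x]$, hence a regular sequence. By (\ref{linear}) and
(\ref{poincare}), the Hilbert series of $\mathcal H\otimes k$ is thus
$P_X(z)/(1-z^h)$. This is also the Hilbert series of $QH^*(X)\otimes k$.
Now $\varphi$ splits as a map of graded abelian groups, because $QH^*(X)$
is free. So $\ker\varphi\otimes k=0$ in every characteristic. The graded
pieces of $\ker\varphi$ being finitely generated, they vanish.
\end{proo}

\subsection{The minimal presentation}

For $1\leq d\leq h$, let $M_d$ be the matrix of the linear parts of the
$F_\alpha$ of degree $d$. Its rows are indexed by the $\alpha\in\Phi_X$ of
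height $d-1$, and its columns by the $\gamma\in\Phi_X$ of height $d$. By
(\ref{linear}), its entry is $1$ if $\gamma-\alpha$ is a simple root, and
$0$ otherwise.

\begin{lemm}\label{forest}
The matrix $M_d$ has maximal rank, and all its minors are $0$ or $\pm1$.
\end{lemm}

\begin{proo}
The $v_{\omega-\alpha}$, $\alpha\in\Phi_X$, span an $S$-submodule of $V$. On
this module, $M_d$ is the matrix of $\sum_{\alpha_i\neq\beta}e_i$ between
two consecutive weight spaces of the principal $\mathfrak{sl}_2$ of $S$.
Such a map is always injective or surjective.

Join $\alpha$ to $\gamma$ when the corresponding entry is $1$. We claim that
this graph has no cycle. Two joined roots have scalar product $1$. Any two
roots of $\Phi_X$ have non negative scalar product, since their sum is not
a root. If they are distinct and of the same height they are orthogonal,
since their difference is not a root either. For a cycle
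$\alpha^1,\gamma^1,\ldots,\alpha^m,\gamma^m$, the vector
$\xi=\sum_j(\gamma^j-\alpha^j)$ would thus satisfy
$$(\xi,\xi)\leq2m+2m-2\cdot2m=0.$$
This is absurd, since $\hgt\xi=m>0$.

A graph without cycles has at most one perfect matching. So the expansion of
any minor of $M_d$ has at most one non zero term.
\end{proo}

\begin{proo}[Proof of Theorem \ref{main}]
We start from Theorem \ref{field}. By Lemma \ref{forest}, the Smith normal
form of $M_d$ is an identity matrix, completed by zero rows or by zero
columns but not both. Make the corresponding invertible integral linear
changes among the variables of degree $d$, and among the relations of degree
$d$. Each diagonal entry now gives a relation which expresses one variable
of degree $d$ as an integer polynomial in variables of lower degree.
Eliminate these variables and these relations, by increasing degree.

The variable $x_\beta=H$ is kept, because there is no relation of degree
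one. The relation $F_\theta+q$, which is the only one of the highest degree
$h$, is also kept, because no $x_\alpha$ has degree $h$. As $q$ occurs
nowhere else, we obtain
$$QH^*(X)=\ZZ[q,H,I_{a_1},\ldots,I_{a_n}]/
(R_{b_1},\ldots,R_{b_n},R_h+q),$$
where the $R$'s are polynomials in $H$ and the $I$'s with no linear term,
and no degree is shared by one of these generators and a relation. Setting
$q=0$ gives a presentation of $H^*(X)$.

This presentation is minimal. Indeed the $n+1$ generators form a basis of
$H^{>0}(X)/H^{>0}(X)^2$. Moreover $H^*(X)\otimes\QQ$ has finite dimension,
so any presentation has at least as many relations as generators.

For the same reason our relations form a regular sequence over $\QQ$, and
$$P_X(z)=\frac{(1-z^{b_1})\cdots(1-z^{b_n})(1-z^h)}
{(1-z)(1-z^{a_1})\cdots(1-z^{a_n})}.$$
No factor $1-z^d$ occurs both in the numerator and in the denominator.
Comparing with (\ref{poincare}), we conclude that the $I$'s have degrees
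$p_i+1$ and the $R$'s have degrees $q_j+1$.
\end{proo}

\section{The two exceptional varieties}\label{section_exceptional}

This section is not needed for the theorems above. We show how the explicit
relations of \cite[section 5]{CMP} follow from a few of the formulas
$\sigma_\mu=\Delta_\mu(x)$. (Pl\"ucker relations for these two varieties
are also written down in \cite{SW}.) All products are quantum products. We
often omit the powers of $H$, which homogeneity restores.

To find the signs in $\Delta_\mu$, let $\alpha_i\neq\beta$. Then
$e_iv_\omega=0$, and $[e_i,f_\gamma]=f_{\gamma-\alpha_i}$ for
$\gamma\in\Phi_X$, as one sees by applying both sides to $v_\omega$.
Applying $e_i$ to $u(x)v_\omega$, we get for every weight $\mu$
\begin{equation}\label{derivation}
\Delta_{\mu-\alpha_i}=D_i\Delta_\mu,\qquad\mbox{where}\quad
D_i=\sum_{\alpha\in\Phi_X}x_{\alpha+\alpha_i}
\frac{\partial}{\partial x_\alpha}.
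\end{equation}

\subsection{The Freudenthal variety}

Let $X=E_7/P_7$, with the numbering of \cite{Bo}. We label $\sigma_\mu$ by
the string of coefficients of $\omega-\mu$ on the simple roots. The strings
ending in $1$ are the roots of $\Phi_X$. For $d\leq4$ the only class of
degree $d$ is $a_d=H^d$. The next ones, denoted $a_d,b_d,c_d$, are listed
below. The Chevalley formula gives them, row after row, in terms of $s=a_5$
and $t=a_9$.
{\small
$$\begin{array}{r|ll|ll|ll}
d&\multicolumn{2}{c|}{a_d}&\multicolumn{2}{c|}{b_d}&
\multicolumn{2}{c}{c_d}\\ \hline
5&0101111&s&0011111&1-s&&\\
6&0111111&s&1011111&1-2s&&\\
7&0112111&3s-1&1111111&1-2s&&\\
8&0112211&5s-2&1112111&1-2s&&\\
9&0112221&t&1112211&-t+5s-2&1122111&t-7s+3\\
10&0112222&3t-12s+5&1112221&-2t+12s-5&1122211&t-7s+3\\
11&1112222&3t-12s+5&1122221&-5t+24s-10&1123211&6t-31s+13\\
12&1122222&3t-12s+5&1123221&-8t+36s-15&1223211&14t-67s+28\\
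13&1123222&3t-12s+5&1123321&-25t+115s-48&1223221&14t-67s+28
\end{array}$$}%
For the class $b_{14}$ labelled $1223222$, it gives
$2b_{14}=H(a_{13}-b_{13}+c_{13})=42t-194s+81$.

\begin{prop}
We have $QH^*(E_7/P_7)=\ZZ[q,H,s,t]/(R_{10},R_{14},R_{18}+q)$, where
\begin{align*}
R_{10}&=s^2-10H^5s+2Ht+4H^{10},\\
R_{14}&=2st-12H^9s+2H^5t+5H^{14},\\
-R_{18}&=t^2+922H^{13}s-198H^9t-385H^{18}.
\end{align*}
\end{prop}

\begin{proo}
The string $0112222$ is a sum of two roots of $\Phi_X$ in five ways, and
Proposition \ref{giambelli} reads
$$a_{10}=a_1a_9-a_2a_8+a_3a_7-a_4a_6+a_5b_5.$$
The first sign comes from $f_\beta=f_7$. The others are forced, since by
(\ref{derivation}) this quadric is killed by $D_6,D_5,D_4,D_2$. Applying in
turn $D_1,D_3,D_4,D_2$, and then $D_5,D_4,D_3,D_1$, we get
\begin{align*}
b_{14}&=a_1c_{13}-a_2c_{12}+a_5c_9-a_6b_8+a_7b_7=st-11s^2+7s-1,\\
\sigma_{\omega-\theta-\beta}&=a_1\sigma_{\omega-\theta}
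-b_6c_{12}+b_7c_{11}-b_8c_{10}+b_9c_9.
\end{align*}
With the values found above, the formulas for $a_{10}$ and $2b_{14}$ become
$R_{10}=0$ and $R_{14}-22R_{10}=0$. Since
$H\sigma_{\omega-\theta}=\sigma_{\omega-\theta-\beta}+q$, the last one
becomes
$$q=t^2-30st+121s^2+14t-108s+24=-R_{18}-15R_{14}+121R_{10}.$$

By Theorem \ref{main}, the ring $QH^*(X)$ has generators of degrees
$1,5,9$, subject to two relations of degrees $10$ and $14$. The table shows
that $H,s,t$ are such generators. Finally $R_{10}$ is primitive, and
$H^4R_{10},R_{14}$ are independent modulo every prime. So $R_{10}$ and
$R_{14}$ generate the ideal of relations.
\end{proo}

\subsection{The Cayley plane}

Let $X=E_6/P_6$. Its Schubert classes are labelled by the strings of
$E_7/P_7$ which end in $1$, with this last digit erased. We keep their
names, although the degrees drop by one. Thus $a_2=H$, the classes $s$ and
$t$ have degrees $4$ and $8$, and $c_{12}=\sigma_{\omega-\theta}$. The
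values in the table remain valid for $d\leq9$.

\begin{prop}
We have $QH^*(E_6/P_6)=\ZZ[q,H,s]/(R_9,R_{12}+q)$, where
$$R_9=3Hs^2-6H^5s+2H^9,\qquad -R_{12}=s^3-12H^8s+5H^{12}.$$
\end{prop}

\begin{proo}
As before, Proposition \ref{giambelli} gives
$$t=a_2a_8-a_3a_7+a_4a_6-a_5b_5=s^2+2s-1.$$
The Chevalley formula gives $H(a_9-b_9+c_9)=0$, which is $R_9=0$. Applying
$D_1,D_3,D_4,D_2$ to the quadric above, we get
$\sigma_{\omega-\theta-\beta}=Hc_{12}-a_5c_9+a_6b_8-a_7b_7$. Therefore
$$q=a_5c_9-a_6b_8+a_7b_7=s^3-9s^2+6s-1=-R_{12}-3R_9.$$
By Theorem \ref{main}, $QH^*(X)$ is generated by $H$ and $s$ with a single
relation, of degree $9$. Since $R_9$ is primitive, it is this relation.
\end{proo}

\begin{thebibliography}{CMP}\small

\bibitem[AA]{AA} E. Akyildiz, Y. Akyildiz, {\it The relations of Pl\"ucker
coordinates to Schubert calculus}, J. Differential Geom. {\bf 29} (1989).

\bibitem[AC]{AC} E. Akyildiz, J.B. Carrell, {\it A generalization of the
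Kostant-Macdonald identity}, Proc. Nat. Acad. Sci. USA {\bf 86} (1989),
3934--3937.

\bibitem[AF]{AF} D. Anderson, W. Fulton, {\it Equivariant cohomology in
algebraic geometry}, Cambridge University Press, 2023.

\bibitem[AN]{AN} D. Anderson, A. Nigro, {\it Minuscule Schubert calculus
and the geometric Satake correspondence}, arXiv:1907.08102.

\bibitem[Bo]{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, chapitres
4, 5 et 6}, Hermann, 1968.

\bibitem[BM]{BM} A. Buch, L. Mihalcea, {\it Curve neighborhoods of Schubert
varieties}, J. Differential Geom. {\bf 99} (2015).

\bibitem[CL]{CL} J.B. Carrell, D. Lieberman, {\it Vector fields and Chern
numbers}, Math. Ann. {\bf 225} (1977).

\bibitem[CMP]{CMP} P.E. Chaput, L. Manivel, N. Perrin, {\it Quantum
cohomology of minuscule homogeneous spaces}, Transform. Groups {\bf 13}
(2008), 47--89, arXiv:math/0607492.

\bibitem[Che]{Che} D. Cheong, {\it Quantum cohomology rings of Lagrangian
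and orthogonal Grassmannians and total positivity}, arXiv:math/0610793.

\bibitem[Cho]{Cho} C.H. Chow, {\it On D. Peterson's presentation of quantum
cohomology of $G/P$}, arXiv:2210.17382.

\bibitem[DZ]{DZ} H. Duan, X. Zhao, {\it The Chow rings of generalized
Grassmannians}, Found. Comput. Math. {\bf 10} (2010), 245--274.

\bibitem[FP]{FP} W. Fulton, R. Pandharipande, {\it Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997).

\bibitem[FW]{FW} W. Fulton, C. Woodward, {\it On the quantum product of
Schubert classes}, J. Algebraic Geom. {\bf 13} (2004).

\bibitem[Ge]{Ge} M. Geck, {\it Minuscule weights and Chevalley groups},
Contemp. Math. {\bf 694} (2017).

\bibitem[GM]{GM} V. Golyshev, L. Manivel, {\it Quantum cohomology and the
Satake isomorphism}, arXiv:1106.3120.

\bibitem[IM]{IM} A. Iliev, L. Manivel, {\it The Chow ring of the Cayley
plane}, Compositio Math. {\bf 141} (2005).

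\bibitem[Ki]{Ki} B. Kim, {\it On equivariant quantum cohomology}, Internat.
Math. Res. Notices (1996), no. 17.

\bibitem[KT]{KT} A. Kresch, H. Tamvakis, {\it Quantum cohomology of
orthogonal Grassmannians}, Compositio Math. {\bf 140} (2004), 482--500.

\bibitem[LT]{LT} T. Lam, N. Templier, {\it The mirror conjecture for
minuscule flag varieties}, Duke Math. J. {\bf 173} (2024).

\bibitem[Ma]{Ma} I.G. Macdonald, {\it The Poincar\'e series of a Coxeter
group}, Math. Ann. {\bf 199} (1972).

\bibitem[Mi]{Mi} L. Mihalcea, {\it On equivariant quantum cohomology of
homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J.
{\bf 140} (2007).

\bibitem[NS]{NS} S. Nikolenko, N. Semenov, {\it Chow ring structure made
simple}, arXiv:math/0606335.

\bibitem[Ri]{Ri} K. Rietsch, {\it Quantum cohomology rings of Grassmannians
and total positivity}, Duke Math. J. {\bf 110} (2001).

\bibitem[ST]{ST} B. Siebert, G. Tian, {\it On quantum cohomology rings of
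Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math.
{\bf 1} (1997), 679--695.

\bibitem[SW]{SW} P. Spacek, C. Wang, {\it Towards Landau-Ginzburg models
for cominuscule spaces via the exceptional cominuscule family},
arXiv:2204.03548.

\bibitem[St]{St} R. Steinberg, {\it Lectures on Chevalley groups}, Yale
University, 1968.

\end{thebibliography}

\end{document}
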